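\documentclass[aps,onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\def\PT{\mathcal{PT}}
\def\jx{\langle x\rangle}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}

\begin{document}
\title{Unbreakable $\PT$ symmetry in modulated defocusing media:
existence and stability of solitons at arbitrary gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that defocusing Kerr media with an even nonlinearity profile and a
localized odd gain-loss profile support stable $\PT$-symmetric solitons at
every gain-loss strength $\beta$. The profiles need not have a solvable form.
It suffices that the propagation constant $-\mu$ obey $\mu\ge C(1+\beta^2)$.
If the nonlinearity tends to a constant, the solitons sit on a finite
background, they are stable under the full nonlinear evolution, and
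perturbations decay locally. If it has Gaussian or super-Gaussian growth, the
solitons are bright, their entire linearization spectrum is real, and linear
perturbations remain bounded up to a phase. The quadratic dependence on
$\beta$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
A parity-time ($\PT$) symmetric Hamiltonian can have a real spectrum without
being Hermitian \cite{bender}. In optics the symmetry is realized by placing
gain and loss at mirror positions \cite{ruter}. Usually the spectrum is real
only below a critical gain, and it is natural to ask whether nonlinearity can
remove this restriction.

Kartashov, Malomed and Torner \cite{kmt} proposed that it can, using a
defocusing nonlinearity that grows toward the periphery \cite{borovkova}. For
Gaussian profiles they found numerically that stable bright solitons persist
as the gain increases, provided that the propagation constant is increased in
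magnitude too. They called the symmetry unbreakable. The idea was reviewed in
Ref.~\cite{lutsky} and carried to two dimensions in Ref.~\cite{luz}. Raju,
Hegde and Kumar \cite{raju} proposed chirped closed-form solitons on a finite
background for two special pairs of profiles, and tested stability by
simulation. Related states in complex potentials were studied in
Refs.~\cite{achilleos,zbk}. In these works the evidence for stability at large
gain is numerical. For a harmonic trap, Gallo and Pelinovsky \cite{gp}
constructed the limiting Thomas-Fermi profile rigorously, and left the
existence of the nearby solution as a conjecture. We know of no proof of the
unbreakability found in Ref.~\cite{kmt}.

In this paper we give such a proof, for general profiles and for both kinds of
soliton. The beam obeys
\be\label{nls}
i\psi_z=-\tfrac12\psi''+\sigma(x)|\psi|^2\psi+i\beta G(x)\psi ,
\ee
where $z$ is the propagation distance and primes denote derivatives in the
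transverse coordinate $x$. The function $\sigma=e^{2S}>0$ is smooth and even.
The function $G$ is real, smooth, odd and $O(\jx^{-2})$, where
$\jx=\sqrt{1+x^2}$. We treat two classes of media.

Case (i): $S'$, $G$ and all their derivatives are $O(\jx^{-2})$.

Case (ii): for some $p\ge1$, $S^{(j)}=O(\jx^{p+1-j})$ for $1\le j\le5$, and
$\liminf_{x\to\infty}x^{1-p}S''>0$.

Case (i) describes a finite background and includes constant $\sigma$.
Case (ii) includes the model of Ref.~\cite{kmt},
$\sigma=(\sigma_0+\sigma_2x^2)e^{\alpha x^2}$ and $G=xe^{-\gamma x^2}$, for all
$\sigma_0,\alpha,\gamma>0$ and $\sigma_2\ge0$. Our main result is the
following.

\medskip\noindent{\it In either case there is $\e_0>0$, depending only on
$\sigma$ and $G$, such that for every real $\beta$ and every $\mu>0$ with
\be\label{eps}
\e:=\frac{1+|\beta|}{\sqrt\mu}\le\e_0 ,
\ee
Eq.~(\ref{nls}) has a soliton $\phi(x)e^{-i\mu z}$ without zeros, with
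$\phi(-x)=\bar\phi(x)$. In Case (i) it is nonlinearly stable and locally
asymptotically stable. In Case (ii), once the constant phase is factored out,
its linearization has only real simple eigenvalues and the linearized
evolution is bounded for all $z$.}\medskip

Section II constructs the solitons and shows that the scaling in
Eq.~(\ref{eps}) is optimal. Section III treats the closed-form profiles of
Ref.~\cite{raju}. Section IV gives the precise stability statements and their
proofs. Throughout, $C$ denotes positive constants that depend only on the
profiles, and $\e_0$ is decreased finitely many times. Note that
$\mu^{-1/2}\le\e$. Integrals without limits are over all $x$.

\section{Chirped localized modes for general profiles}
We write $\phi=\rho e^{i\theta}$ with $\rho>0$, and set
\[
n=\rho^2,\qquad v=\theta',\qquad c=\sqrt{\sigma n},\qquad \kappa=n'/n .
\]
Thus $-v$ is the chirp and $c$ is the local speed of sound.
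Equation~(\ref{nls}) becomes
\be\label{stat}
\mu=c^2+\frac{v^2}{2}-\frac{\rho''}{2\rho},\qquad (nv)'=2\beta Gn .
\ee
As in Ref.~\cite{gp}, we take $n$ even and solve the second equation by
\be\label{vel}
v=-\frac{2\beta}{n}\int_x^\infty Gn .
\ee
Then $v$ is even, and $\theta=\int_0^xv$ makes $\phi$ $\PT$ symmetric.

\subsection{Existence}
Let $U_0=(S'^2-S'')/2$. Put $c_0=\sqrt\mu$ and $p=0$ in Case (i), and
$c_0=\sqrt{\mu+U_0}$ in Case (ii). Define
\[
\rho_0=c_0e^{-S},\qquad W=-\rho_0'/\rho_0,\qquad U=\rho_0''/(2\rho_0),\qquad
r=U+\mu-c_0^2 .
\]
In Case (i), $W=S'$ and $r=U_0$. In Case (ii), $c_0^2$ is comparable to
$\mu+\jx^{2p}$, $W=S'-c_0'/c_0$, and
\be\label{rb}
r=U-U_0=\frac{c_0''}{2c_0}-\frac{S'c_0'}{c_0},\qquad
|r|+\jx|r'|\le\frac{C\jx^{3p-1}}{c_0^2}.
\ee
Hence in Case (ii), uniformly in large $\mu$,
\be\label{grow}
W\ge x^p/C,\qquad U\ge x^{2p}/C,\qquad U',\,U_0'\ge x^{2p-1}/C
\qquad(x\ge C).
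\ee
In both cases
\be\label{coef}
|W|+\jx|W'|\le C\jx^p\le Cc_0,\qquad
\jx|c_0'|+\jx|r|+\jx^2|r'|\le Cc_0 .
\ee

The substitution $\rho=\rho_0(1+h)$ turns the first of Eqs.~(\ref{stat}) into
\be\label{heq}
\mathcal Mh:=-\tfrac12h''+Wh'+2c_0^2h=c_0^2N(h),\qquad
N(h)=(1+h)\frac{r-v^2/2}{c_0^2}-3h^2-h^3 ,
\ee
with $v$ given by Eq.~(\ref{vel}). We solve it in the Banach algebra of real
even $C^1$ functions with norm $\|h\|_*=\sup(\jx|h|+\jx^2|h'|)$.

Consider first $\mathcal Mh=c_0^2N$ with $N$ given. By Eq.~(\ref{coef}), for
large $\mu$ and $-2\le j\le p+1$, both $\mathcal M\jx^j$ and
$(\mathcal M+W')\jx^j$ are at least $c_0^2\jx^j$. Solving with zero boundary
values on growing intervals and using the maximum principle, we obtain a
solution with $|h|\le\|N\|_*/\jx$. It is the only bounded solution, by
comparison with small multiples of $\jx$. The equation on intervals of length
$1/c_0$ shows that $h'=O(c_0)$. Moreover
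\[
(\mathcal M+W')h'=c_0^2N'+(c_0^2)'(N-2h),
\]
and the right side is bounded by $Cc_0^2\jx^{-2}\|N\|_*$. We compare $\pm h'$
with $C\|N\|_*\jx^{-2}+t\jx^{p+1}$ and let $t\to0^+$. This gives
$\|h\|_*\le C\|N\|_*$.

Next, for $x\ge0$ the quantity $\rho_0^{-2}\int_x^\infty|G|\rho_0^2$ is at most
$C\jx^{-1}$ in Case (i). By Eq.~(\ref{grow}) it is at most $C\jx^{-2-p}$ in
Case (ii). Therefore the linear map
$g\mapsto\rho_0^{-2}\int_x^\infty G\rho_0^2g$ is bounded from even continuous
functions with the supremum norm to the norm $\|\cdot\|_*$. On the ball
$\|h\|_*\le1/2$, the map $h\mapsto v$ is thus bounded and Lipschitz with
constants $C|\beta|$. Also $\|r/c_0^2\|_*\le C\e$. It follows that
$\|N(0)\|_*\le C\e$, and that $N$ has Lipschitz constant $O(\e)$ on any ball
of radius $O(\e)$.

The contraction principle now gives a solution of Eq.~(\ref{heq}) with
$\|h\|_*\le C\e$. It is smooth by the equation. With $y=h'/(1+h)$ we have
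$\kappa=2y-2W$, and
\be\label{sol}
c=c_0(1+h),\qquad \jx|h|+\jx^2|y|\le C\e,\qquad
\jx|v|+\jx^2(|v'|+|Wv|)\le C|\beta| .
\ee
In Case (i), $\sigma|\phi|^2\to\mu$ and $v\to0$ at infinity. In Case (ii),
$\phi$ decays at least like a Gaussian.

\subsection{Optimality of the quadratic law}
Suppose that the gain lies on one side: $\beta>0$, $G\ge0$ for $x>0$, and
$G>0$ on a fixed interval $[x_1,x_2]$ with $0<x_1<x_2$.

\medskip\noindent{\it Let $\phi e^{-i\mu z}$, with $\mu\ge C$, be a stationary
solution whose current $J=\im\bar\phi\phi'$ tends to zero as $x\to+\infty$. In
Case (i) assume that $\sigma|\phi|^2\to\mu$ as $|x|\to\infty$. In Case (ii)
assume that $\sigma|\phi|^2\ge\mu/2$ on $[x_1,x_2]$. Then
$\beta\le C\sqrt\mu$.}\medskip

In Case (i) this covers all solitons on a background at rest, with or without
zeros. In Case (ii) it covers solitons of the type just constructed, but not
all multipoles.

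To prove it, let $n=|\phi|^2$, so that $n''/2=|\phi'|^2+2(\sigma n-\mu)n$. For
a fixed cutoff function $\zeta$, integration by parts gives
\be\label{cacc}
\int\zeta^4(|\phi'|^2+2\sigma n^2)\le C\mu\int\zeta^2n .
\ee
By the Cauchy-Schwarz inequality both sides are at most $C\mu^2$. Hence
$\int_0^{x_1}|J|\le C\mu^{3/2}$. On the other hand, $J'=2\beta Gn$ shows that
$J\le0$ for $x>0$, and that $|J|\ge2\beta\int_{x_1}^{x_2}Gn$ on $[0,x_1]$. So
it is enough to show that $\int_{x_1}^{x_2}n\ge\mu/C$. In Case (ii) this
follows from the assumption.

In Case (i), wherever $\phi\ne0$, Eq.~(\ref{stat}) reads
$-c''/2+S'c'+c(c^2-\mu-U_0+v^2/2)=0$. Evaluating it at a maximum of $c$ gives
$\sigma n\le\mu+\sup|U_0|\le3\mu/2$. Therefore
\[
I:=\tfrac12|\phi'|^2+\mu n-\tfrac12\sigma n^2\ge\tfrac14\mu n,\qquad
I'=2\beta GJ-S'\sigma n^2\le6|S'|I\quad(x>0).
\]
Now $S'$ is integrable and $\liminf_{x\to\infty}I\ge\mu^2/C$. Thus
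$I\ge\mu^2/C$ for all $x>0$. With $\zeta$ supported in $[x_1,x_2]$,
Eq.~(\ref{cacc}) yields
$\mu^2/C\le\int\zeta^4I\le C\mu\int_{x_1}^{x_2}n$, as required.

\section{Fractional-transform solitons}
Closed-form examples are obtained from the intensity, chirp and gain of
Ref.~\cite{raju},
\be\label{ft}
n=\frac{A+B\,{\rm sech}^2x}{1+D\,{\rm sech}^2x},\qquad v=\beta n,\qquad
G=n'=\frac{2(AD-B)\,{\rm sech}^2x\tanh x}{(1+D\,{\rm sech}^2x)^2},
\ee
where $A$, $A+B$ and $1+D$ are positive. The second of Eqs.~(\ref{stat}) holds
identically. The first holds exactly when
\be\label{fts}
\sigma=\frac1n\Big(\mu-\frac{\beta^2n^2}{2}+\frac{\rho''}{2\rho}\Big).
\ee
This must replace the choice $\sigma=n$ written in Ref.~\cite{raju}. That
choice gives $\rho''=(2+\beta^2)\rho^5-2\mu\rho$, which allows neither a
maximum above the background nor a positive minimum below it.

The states (\ref{ft}) carry a current at infinity. We therefore allow such a
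current in the stability criterion below. It will show that they are
nonlinearly stable for every $\beta$, once $\mu\ge C(1+\beta^2)$ with $C$
depending on $A$, $B$ and $D$.

\section{Stability of the localized modes at arbitrary gain and loss}
We divide the field by the stationary state, a device known from
Ginzburg-Landau theory \cite{lm}. If $\psi=\phi e^{-i\mu z}w$, then
\be\label{weq}
i(w_z+vw')=Lw+c^2(|w|^2-1)w,\qquad Lw=-\frac{(nw')'}{2n}.
\ee
The gain and loss now appear as a drift with velocity $v$.

\subsection{Solitons on a finite background}
Consider any stationary state for which $n$ and $c$ are bounded, with positive
infima $n_m$ and $c_m$. Assume that $\sigma'$, $G$, $n'$ and $v-v_\infty$ are
square integrable together with all their derivatives, for some constant
$v_\infty$. We measure the distance from the state by
\[
E=\frac12\int n\,\mathcal E,\qquad \mathcal E=|w'|^2+c^2\xi^2,\qquad
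\xi=|w|^2-1 .
\]
It vanishes only when $w$ is a constant phase factor.

\medskip\noindent{\it Suppose that a positive integrable $C^1$ function $\chi$
satisfies
\be\label{crit}
|\kappa|\le\chi,\quad \frac{|c'|}{c}\le\chi,\quad
\frac{|\chi'|}{\chi}+9\chi\le c_m,\quad |v|\le\nu c_m,\quad
|v'|\le\nu c_m\chi,\qquad \nu=\frac1{10}\exp\Big(-\frac92\int\chi\Big).
\ee
There is an absolute constant $\delta_1>0$ such that every solution with
$E(0)\le\delta_1n_mc_m$ exists for all $z\ge0$ and obeys
\be\label{nl}
E(z)\le\tfrac32E(0),\qquad
\nu c_m\int_0^\infty\!dz\int\chi n\,\mathcal E\le\tfrac65E(0).
\ee
Moreover, for every $\ell>0$,
$\Delta(z):=\min_{\vartheta}\sup_{|x|\le\ell}|w-e^{i\vartheta}|\to0$ as
$z\to\infty$.}\medskip

The solitons of Case (i) satisfy these hypotheses. Their regularity follows
from Eq.~(\ref{sol}) by differentiating Eqs.~(\ref{vel}) and (\ref{heq}). With
$\chi=C\jx^{-2}$ the number $\nu$ is independent of $\beta$ and $\mu$, and
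$c_m\ge\sqrt\mu/2$. So Eq.~(\ref{crit}) holds for small $\e$. The same choice
of $\chi$ works for Eqs.~(\ref{ft}) and (\ref{fts}).

For the proof we subtract from $E$ a weighted momentum that increases faster
than $E$ can. Monotonicity of a localized momentum was used for the
conservative homogeneous equation by B\'ethuel, Gravejat and Smets \cite{bgs};
see also Ref.~\cite{hm}. Here it is used to absorb the energy supplied by the
gain.

The local theory is standard \cite{zhidkov}. One writes
$\psi e^{i\mu z-iv_\infty x}$ as a mollification of its initial value plus an
$H^1$ function. The equation for the latter has a linear part with constant
coefficients and a remainder that is locally Lipschitz in each $H^j$, $j\ge1$.
Thus the solution is unique, depends continuously on the data, keeps its
regularity, and continues while $E$ stays bounded. We may compute with smooth
solutions and pass to the limit in the integrated identities.

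The right side of Eq.~(\ref{weq}) is Hamiltonian with energy $E$. Only the
drift changes $E$, and an integration by parts gives
\be\label{Ez}
E_z=\frac12\int\big[(n'v-nv')|w'|^2+(nc^2v)'\xi^2\big]
\le2\nu c_m\int\chi n\,\mathcal E .
\ee
While $\sup|\xi|<1$ we write $w=Re^{i\varphi}$ and $u=\varphi'$. Then
\[
\xi_z=-v\xi'-(R^2u)'-\kappa R^2u,\qquad
u_z=-\Big(vu+\frac{u^2}2+c^2\xi-\frac{R''+\kappa R'}{2R}\Big)' .
\]
For $P=\int m(x)\,\xi u$, integration by parts yields the exact identity
\begin{align}
P_z={}&\int m'\Big[\big(\tfrac12+\xi\big)u^2+\Big(1+\frac1{2R^2}\Big)R'^2
+\tfrac12c^2\xi^2+v\xi u\Big]\nonumber\\
&-\int m\big(\kappa|w'|^2+cc'\xi^2\big)
+\int(m''-\kappa m')\frac{\xi R'}{2R}.\label{Pz}
\end{align}
Choose $x_*$ so that $t(x)=\int_{x_*}^x\chi$ satisfies
$|t|\le\frac12\int\chi$, and take
\[
m=3\nu c_m\,n(x_*)\sinh8t .
\]
Since $e^{-|t|}\le n/n(x_*)\le e^{|t|}\le2\cosh8t$, Eq.~(\ref{crit}) gives
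\be\label{mb}
\chi|m|\le\tfrac18m',\qquad |m''-\kappa m'|\le c\,m',\qquad
m'\ge12\nu c_m\chi n,\qquad |m|\le\tfrac3{20}c_mn .
\ee

We regard the integrand of Eq.~(\ref{Pz}) as a quadratic form in
$(u,R',c\xi)$ whose coefficients depend on $R$. We use
$|v\xi u|\le(u^2+c^2\xi^2)/20$ and $c|\xi R'|/2\le R'^2+c^2\xi^2/16$. With the
coefficients taken at $R=1$, the form is at least
$(\frac12-\frac1{20}-\frac18-\frac1{16})m'\mathcal E$. This number exceeds
$1/4$. Hence there is an absolute $\delta_0\in(0,1/4)$ such that
$\sup|\xi|\le\delta_0$ implies
\[
P_z\ge\frac14\int m'\mathcal E\ge3\nu c_m\int\chi n\,\mathcal E .
\]
Also $c|\xi u|\le\mathcal E/(2R)$ and $R\ge3/4$. Combining these facts with
Eqs.~(\ref{Ez}) and (\ref{mb}), we find
\be\label{lyap}
|P|\le\tfrac15E,\qquad (E-P)_z\le-\nu c_m\int\chi n\,\mathcal E .
\ee
This proves Eq.~(\ref{nl}) for as long as $\sup|\xi|\le\delta_0$. But
\[
\sup\xi^2\le\int|\xi\xi'|\le\frac{2E}{n_mc_m}\,(1+\sup|\xi|)^{1/2},
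\]
so $E\le2\delta_1n_mc_m$ implies $\sup|\xi|\le\delta_0$ if $\delta_1$ is
small. By continuity $E$ never reaches $2\delta_1n_mc_m$, and Eq.~(\ref{nl})
holds for all $z\ge0$.

Finally, $\Delta^2$ is bounded by a multiple of $\int\chi n\mathcal E$, so it
is integrable in $z$. On $(-\ell,\ell)$, $w$ is bounded in $H^1$ and $w_z$ is
bounded in $H^{-1}$. By interpolation $\Delta$ is uniformly continuous, and
therefore $\Delta\to0$. This completes Case (i).

\subsection{Bright solitons}
In Case (ii) small perturbations are trapped and cross the gain region again
and again. The preceding argument, which did not use $\PT$ symmetry, does not
apply.

We put $w=1+a+b$ and $\bar w=1+a-b$ in Eq.~(\ref{weq}), linearize, and allow
$Y=(a,b)$ to be complex. With $L_+=L+2c^2$ we obtain
\be\label{lin}
iY_z=\A Y,\qquad \A=\A_0+\B,\qquad \A_0Y=(Lb,L_+a),\qquad \B Y=-ivY' .
\ee
Adding a constant to $b$ is a phase rotation. We therefore take $b$ modulo
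constants, and work in the Hilbert space with norm
\[
\|Y\|^2=\langle L_+a,a\rangle_n+\langle Lb,b\rangle_n
=\int n\big(\tfrac12|a'|^2+\tfrac12|b'|^2+2c^2|a|^2\big).
\]
The subscript $n$ refers to $L^2(n\,dx)$.

\medskip\noindent{\it For $\e\le\e_0$, the spectrum of $\A$ consists of real,
algebraically simple eigenvalues, any two of which are more than $\e$ apart.
The normalized eigenvectors form a Riesz basis, and
$\sup_z\|e^{-iz\A}\|<\infty$.}\medskip

A $\PT$-symmetric perturbation smaller than half the level spacing is known to
leave a simple spectrum real \cite{cgs}. That criterion is not enough here.
For $p=1$ the mean spacing of the high levels is bounded independently of
$\mu$, while $\beta$ is arbitrary. We use perturbation theory for the low
levels and give a separate argument for the high ones.

{\it The operator $\A_0$.} For $g=\rho_0b$ we have
\be\label{gs}
\int\rho_0^2|b'|^2=\int(|g'|^2+2U|g|^2),\qquad n/\rho_0^2=1+O(\e).
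\ee
By Eq.~(\ref{grow}), $\jx^{2p}\le C(L+1)$ as quadratic forms. Hence
\be\label{forms}
2\mu(1-C\e)\le L_+\le2\mu(1+C\e)+CL .
\ee
The map $Y\mapsto(L_+^{1/2}a,L^{1/2}b)$ turns $\A_0$ into the self-adjoint
off-diagonal matrix with entries $T$ and $T^*$. Here $T=L_+^{1/2}L^{1/2}$ acts
on functions orthogonal to constants. So the spectrum of $\A_0$ consists of a
simple eigenvalue $0$ and the numbers $\pm\omega_j$, $j\ge1$, where
$\omega_j^2$ are the eigenvalues of $T^*T$.

Let $0=\lambda_0<\lambda_1<\cdots$ be the eigenvalues of
$-\frac12\partial_x^2+U_0$, which are simple. Equation~(\ref{rb}) gives
$|U-U_0|\le C\e\jx^{2p}$. The min-max principle, with Eqs.~(\ref{gs}) and
(\ref{forms}), then shows that for each $j$
\be\label{low}
\omega_j/\sqrt{2\mu}\to\sqrt{\lambda_j}\qquad(\e\to0).
\ee
Comparison with a harmonic oscillator also shows that $\omega_j^2$ grows at
least linearly in $j$. Thus the resolvent of $\A_0$ lies in a Schatten class.

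For eigenvectors and generalized eigenvectors of $\A_0$ or $\A$, the functions
$\rho_0a$, $\rho_0b$ and their first two derivatives decay faster than any
power. This is the usual Agmon estimate: one tests the equations with
truncated polynomial weights and uses $U\ge\jx^{2p}/C-C$. It justifies the
integrations by parts below.

{\it The drift.} Let $Y$ be a finite sum of eigenvectors of $\A_0$. Such sums
form a core. Since $(va')'=-2vLa+(v'-\kappa v)a'$, Eq.~(\ref{sol}) gives
\[
\|\B Y\|\le C|\beta|\big(\|La\|_n+\|ca'\|_n+\|Lb\|_n+\|Y\|\big).
\]
Here $\sqrt\mu\,\|Lb\|_n\le\|\A_0Y\|$, and
\[
\|La\|_n^2+\|ca'\|_n^2=\re\langle L_+a,La\rangle_n-2\re\int ncc'a\bar a'
\le C\big(\mu^{-1/2}\|\A_0Y\|+\|Y\|\big)\|ca'\|_n .
\]
Therefore
\be\label{rel}
\|\B Y\|\le C\e\big(\|\A_0Y\|+\sqrt\mu\,\|Y\|\big).
\ee
The computation leading to Eq.~(\ref{Ez}) now gives
\[
2\im\langle\A Y,Y\rangle=\int\big[\tfrac12(n'v-nv')(|a'|^2+|b'|^2)
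+2(nc^2v)'|a|^2\big],
\]
and so
\be\label{imag}
|\im\langle\A Y,Y\rangle|\le C|\beta|\int\jx^{-2}n
\big(|a'|^2+|b'|^2+c^2|a|^2\big).
\ee
By the Kato-Rellich theorem \cite{kato}, $\A$, defined on the domain of
$\A_0$, is a self-adjoint operator with Schatten-class resolvent plus an
operator of norm at most $C|\beta|$. In particular its spectrum is discrete
and $-i\A$ generates a strongly continuous group.

{\it Reduction to a separation property.} The $\PT$ map
$Y(x)\mapsto\bar Y(-x)$ commutes with $\A$, and $(a,b)\mapsto(\bar a,-\bar b)$
anticommutes with it. The spectrum is thus symmetric about both axes. We shall
prove:

\medskip\noindent{\it (S) The real parts of any two eigenvalues of $\A$,
counted with algebraic multiplicity, differ by more than $\e$.}\medskip

A nonreal eigenvalue and its conjugate would violate (S). So (S) implies that
the spectrum is real, simple and uniformly separated. Two known theorems then
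finish the proof. By Keldysh's theorem \cite{keldysh}, a bounded perturbation
of a self-adjoint operator with Schatten-class resolvent has a complete system
of generalized eigenvectors. By Theorem 1.1 of Ref.~\cite{zwart}, if the
generator of a strongly continuous group on a Hilbert space has simple,
uniformly separated eigenvalues and complete eigenvectors, then its normalized
eigenvectors form a Riesz basis. In that basis $e^{-iz\A}$ is diagonal with
entries of modulus one. It is therefore bounded uniformly in $z$, by a
constant that may depend on $\beta$ and $\mu$.

We parametrize a positive frequency by
\be\label{disp}
\omega=kK,\qquad K=\sqrt{k^2+2\mu}.
\ee
The next subsection finds $k_0\ge1$, independent of $\beta$ and $\mu$, such
that (S) holds whenever one of the two real parts equals $\pm kK$ with
$k\ge k_0$.

For small $\e$, all remaining eigenvalues lie in the disk
$|\Omega|\le2k_0\sqrt{2\mu}$. Suppose that $|\Omega|\le3k_0\sqrt{2\mu}$ and
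that $\Omega$ is at least $\sqrt{\e\mu}$ away from the spectrum of $\A_0$.
Then Eq.~(\ref{rel}) gives $\|\B(\A_0-\Omega)^{-1}\|\le Ck_0\sqrt\e<1$, so
$\Omega$ is in the resolvent set of $\A_0+t\B$ for $0\le t\le1$. By
Eq.~(\ref{low}), the eigenvalues of $\A_0$ in this region are simple and are
separated by a fixed multiple of $\sqrt\mu$. The ranks of the Riesz
projections do not depend on $t$. Hence the remaining eigenvalues of $\A$ lie
within $\sqrt{\e\mu}$ of distinct eigenvalues of $\A_0$, and (S) holds for
them.

\subsection{Separation of the high frequencies}
Suppose that two eigenvalues have real parts $\omega=kK$ and $\omega'$, with
$k\ge k_0$ and $|\omega-\omega'|\le\e$. We derive a contradiction for large
$k_0$ and small $\e$. Constants $C$ below do not depend on $k$ or $k_0$. The
idea is that some combination of the two modes has no left-moving wave at the
center. It carries almost no current, so it has almost no right-moving wave
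there either. Momentum balance then forces it to be small everywhere.

Let $\mathcal V$ be a two-dimensional invariant subspace belonging to the two
eigenvalues. As they are nonzero, the constants in $b$ can be fixed so that
$\mathcal V$ is invariant under the differential expression (\ref{lin})
itself. For $Y\in\mathcal V$ let $\hat Y=(\A-\omega)Y\in\mathcal V$. Hats will
denote quantities formed from $\hat Y$. Let $\tau$ and $\iota$ be the maxima
of $\|\hat Y\|$ and $|\im\langle\A Y,Y\rangle|$ over unit vectors of
$\mathcal V$.

In an orthonormal basis that makes $\A-\omega$ triangular on $\mathcal V$, the
diagonal entries have modulus at most $\e+\iota$. The remaining entry has
modulus at most $2\iota$. By Eq.~(\ref{imag}),
\be\label{tau}
\tau\le\e+3\iota\le C\e K\le C\e\,\omega .
\ee

Put $f=\rho_0a$, $g=\rho_0b$, $H=-\frac12\partial_x^2+U$ and
$\D=\partial_x+W$. Then
\begin{align}
Hg-\omega f&=\hat f+iv\D f+y\D g,\label{eA}\\
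(H+2c^2)f-\omega g&=\hat g+iv\D g+y\D f.\label{eB}
\end{align}
We use the densities
\[
Q_0=|f'|^2+|g'|^2+c^2|f|^2+\jx^{2p}|g|^2,\qquad Q=Q_0+k^2(|f|^2+|g|^2).
\]
Note that $K^2|f|^2\le CQ$ and $|\D f|^2+|\D g|^2\le CQ_0$. We also set
$X=k^{1/p}$, the scale of the turning points, and
\[
\Lambda=\max_{Y\in\mathcal V,\ \|Y\|=1}\int\jx^{-2}Q .
\]

{\it Step 1: control of $Q$ by the momentum flux.} Let $\chi$ be one of the
weights $1$, $\jx^{-2}$, $e^{-|x|/X}$, so that $|\chi'|\le\chi$. Multiply
Eq.~(\ref{eA}) by $\chi\bar f$ and Eq.~(\ref{eB}) by $(k/K)\chi\bar g$, and
integrate. Since $(k/K)c|g|\le C\sqrt Q$ and $k^2\le\omega\le K^2$, we get
\[
k^2\int\chi(|f|^2+|g|^2)\le C\int\chi\sqrt Q\,
\Big(\sqrt{Q_0}+\omega^{-1}\sqrt{\hat Q}\Big).
\]
Consequently
\be\label{QQ}
\int\chi Q\le C\int\chi\big(Q_0+\omega^{-2}\hat Q\big).
\ee
Equation~(\ref{gs}) gives $\int Q_0\le C\|Y\|^2+Ck^{-2}\int Q$. We take
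$\chi=1$ in Eq.~(\ref{QQ}), maximize over unit vectors, and absorb the last
term by Eq.~(\ref{tau}). From now on $\|Y\|=1$, and we have shown that
\be\label{norm}
\int Q\le C,\qquad \int\hat Q\le C\tau^2 .
\ee

Define the momentum flux
\[
F=\tfrac12|f'|^2+\tfrac12|g'|^2-U|g|^2-(U+2c^2)|f|^2
+2\re\big[\bar f(\omega g+\hat g+ivWg)\big].
\]
By Eq.~(\ref{eB}), the last parenthesis equals $(H+2c^2)f-ivg'-y\D f$. Hence
\[
\int\chi F=\int\chi\big[\tfrac32|f'|^2+\tfrac12|g'|^2+(U+2c^2)|f|^2-U|g|^2\big]
+O(\e)\int\chi Q_0 .
\]
Since $U+2c^2\ge c^2$, this and Eq.~(\ref{QQ}) give
\be\label{QF}
\int\chi Q\le C\int\chi\big(|F|+\jx^{2p}|g|^2+\omega^{-2}\hat Q\big).
\ee

{\it Step 2: the energy near the center is $O(1/X)$.} We differentiate $F$ and
use Eqs.~(\ref{eA}) and (\ref{eB}). The leading drift term
$\re[iv(f'\bar g'+g'\bar f')]$ vanishes. What remains is
$F'=-\Xi+\mathcal R$, where
\begin{align*}
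\Xi&=U'|g|^2+\big[U'+2(1+h)^2U_0'\big]|f|^2,\\
\mathcal R&=2\re\big[\bar f(\hat g+ivWg)'-\bar g'(\hat f+ivWf)
-y(\bar g'\D g+\bar f'\D f+2c^2|f|^2)\big].
\end{align*}
Likewise, the current $\mathcal J=\im(\bar ff'+\bar gg')+2v\re\bar fg$ obeys
\[
\mathcal J'=-2\im(\bar g\hat f+\bar f\hat g)+2(v'-2Wv)\re\bar fg
-2y\im(\bar ff'+\bar gg').
\]
Equations (\ref{coef}) and (\ref{sol}) give $|(vW)'|\le C|\beta|\jx^{p-2}$,
and then
\be\label{rem}
|\mathcal R|+k|\mathcal J'|\le CK^{-1}\sqrt{Q\hat Q}+C\e\jx^{-2}Q .
\ee
By Eq.~(\ref{imag}), $\iota\le C\e K\Lambda$. As $X\le K$, it follows that
$\tau/K\le C\e(X^{-1}+\Lambda)$. By Eq.~(\ref{norm}), the integral of the
right side of Eq.~(\ref{rem}) has the same bound.

Next, $\jx^{2p-1}\le(k^2+\jx^{2p})/X$, so that
\[
\int|\Xi|\le C\int\jx^{2p-1}(|f|^2+|g|^2)\le C/X .
\]
Since $F$ vanishes at infinity, $\sup|F|\le C/X+C\e\Lambda$. Now
Eq.~(\ref{QF}) with $\chi=\jx^{-2}$ gives $\Lambda\le C/X+C\e\Lambda$. We
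conclude that, for every unit vector of $\mathcal V$,
\be\label{loc}
\Lambda\le\frac CX,\qquad
\int|\mathcal R|+k\sup|\mathcal J|\le\frac{C\e}{X}.
\ee

{\it Step 3: one mode is much smaller at the center.} We introduce the
propagating and evanescent components
\[
f_+=g+\frac kKf,\qquad f_-=f-\frac kKg,
\]
and put $Q_-=|f_-'|^2+K^2|f_-|^2$. Subtracting $k/K$ times Eq.~(\ref{eA}) from
Eq.~(\ref{eB}) gives $-\frac12f_-''+K^2f_-=Z$, where
\[
Z=-Uf_--2(c^2-\mu)f+\hat g-\frac kK\hat f
+iv\Big(\D g-\frac kK\D f\Big)+y\D f_- .
\]
On $[-2,2]$ we have $|c^2-\mu|\le C\e\mu$. Hence on that interval
$|Z|^2/K^2\le C\e^2Q+C\omega^{-2}\hat Q$ and $|f_-|^2\le C\e^2Q$. Testing the
equation with $\zeta^2\bar f_-$, for a cutoff $\zeta$, we obtain
\[
\int_{-1}^1Q_-\le C\int_{-2}^2\big(|f_-|^2+|Z|^2/K^2\big)\le C\e^2\Lambda .
\]
We sum this over an orthonormal basis of $\mathcal V$. This yields one point
$x_0\in[-1,1]$ at which $Q_-(x_0)\le C\e^2/X$ for all unit vectors. Since
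$\dim\mathcal V=2$, we can now fix a unit vector $Y$ with
\[
f_+'(x_0)=ikf_+(x_0).
\]

We have the identity
$(1+k^2/K^2)\im(\bar ff'+\bar gg')=\im(\bar f_+f_+'+\bar f_-f_-')$. At $x_0$
it gives
\[
|f_+'|^2=k^2|f_+|^2\le2k|\mathcal J|+Q_-+C\e Q .
\]
Also $Q\le C(|f_+'|^2+k^2|f_+|^2+Q_-)$ at $x_0$. By Eq.~(\ref{loc}),
$Q(x_0)\le C\e/X$. The Sobolev inequality gives
$|\hat g(x_0)|^2\le C\tau^2\Lambda$. Therefore
\be\label{F0}
|F(x_0)|\le CQ(x_0)+CK^{-2}|\hat g(x_0)|^2\le C\e/X .
\ee

{\it Step 4: that mode is small everywhere.} Let $\delta=\e+k^{-2}$.
Integrating $F'$ on both sides of $x_0$ gives
\[
\int{\rm sgn}(x-x_0)\,\Xi\le2|F(x_0)|+\int|\mathcal R|\le C\e/X .
\]
Outside a fixed interval the integrand is at least
$\jx^{2p-1}(|f|^2+|g|^2)/C$, by Eq.~(\ref{grow}). Inside that interval the
integral of $|f|^2+|g|^2$ is at most $Ck^{-2}\Lambda$. Thus
\[
\int\jx^{2p-1}(|f|^2+|g|^2)\le C\delta/X,\qquad \sup|F|\le C\delta/X .
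\]
We use Eq.~(\ref{QF}) with $\chi=e^{-|x|/X}$, for which $\jx\chi\le CX$. It
gives $\int_{|x|\le X}Q\le C\delta$. For $|x|>X$ we have
$k^2\le X\jx^{2p-1}$. Altogether
\be\label{gsmall}
k^2\int|g|^2\le C\delta .
\ee

On the other hand, Eq.~(\ref{lin}) gives
\[
1=\|Y\|^2=\langle\omega b+\hat b+ivb',a\rangle_n
+\langle\omega a+\hat a+iva',b\rangle_n .
\]
Since $K\|a\|_n\le C$, the terms containing $\omega$ are at most
$C\sqrt\delta$ by Eq.~(\ref{gsmall}). The terms with hats are at most
$C\tau/\omega\le C\e$ by Eq.~(\ref{norm}). For the last term we write
$\langle iva',b\rangle_n=-i\int na(v\bar b'+2\beta G\bar b)$. Both drift terms
are then at most $C|\beta|/K\le C\e$. We arrive at $1\le C(\sqrt\delta+\e)$,
which is false for large $k_0$ and small $\e_0$. This proves (S) and completes
Case (ii).

\section{Conclusion}
We have proved that Eq.~(\ref{nls}) has stable $\PT$-symmetric solitons at
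every gain-loss strength, for two general classes of profiles, as soon as
$\mu\ge C(1+\beta^2)$. For bright solitons this establishes, at the level of
linear stability, the unbreakable symmetry observed numerically in
Ref.~\cite{kmt}. On a finite background the stability is nonlinear. It holds
for the fractional-transform profiles of Ref.~\cite{raju} with the
nonlinearity (\ref{fts}). It also holds for constant $\sigma$, so on a finite
background no modulation of the nonlinearity is needed. The quadratic law is
optimal in the sense of Sec.~II\,B, although we have not found the best
constant. The stability of kinks and multipoles, and the nonlinear stability
of the bright solitons, are not settled here.

\begin{thebibliography}{99}
\bibitem{bender} C. M. Bender and S. Boettcher, Phys. Rev. Lett. {\bf 80},
5243 (1998).
\bibitem{ruter} C. E. R\"uter {\it et al.}, Nat. Phys. {\bf 6}, 192 (2010).
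\bibitem{kmt} Y. V. Kartashov, B. A. Malomed, and L. Torner, Opt. Lett.
{\bf 39}, 5641 (2014); arXiv:1408.6174.
\bibitem{borovkova} O. V. Borovkova, Y. V. Kartashov, L. Torner, and
B. A. Malomed, Phys. Rev. E {\bf 84}, 035602 (2011).
\bibitem{lutsky} V. Lutsky, E. Luz, E. Granot, and B. A. Malomed,
arXiv:1802.08783.
\bibitem{luz} E. Luz, V. Lutsky, E. Granot, and B. A. Malomed, Sci. Rep.
{\bf 9}, 4483 (2019); arXiv:1902.06910.
\bibitem{raju} T. S. Raju, T. A. Hegde, and C. N. Kumar, arXiv:1510.04775.
\bibitem{achilleos} V. Achilleos, P. G. Kevrekidis, D. J. Frantzeskakis, and
R. Carretero-Gonz\'alez, Phys. Rev. A {\bf 86}, 013808 (2012);
arXiv:1202.1310.
\bibitem{zbk} D. A. Zezyulin, I. V. Barashenkov, and V. V. Konotop, Phys. Rev.
A {\bf 94}, 063649 (2016); arXiv:1612.05069.
\bibitem{gp} C. Gallo and D. Pelinovsky, Stud. Appl. Math. {\bf 133}, 398
(2014); arXiv:1405.7072.
\bibitem{lm} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).
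\bibitem{bgs} F. B\'ethuel, P. Gravejat, and D. Smets, arXiv:1206.2221 and
arXiv:1212.5027.
\bibitem{hm} J. Holmer and N. Malik, arXiv:2611.40174.
\bibitem{zhidkov} P. E. Zhidkov, {\it Korteweg-de Vries and Nonlinear
Schr\"odinger Equations: Qualitative Theory} (Springer, Berlin, 2001);
C. Gallo, Adv. Differential Equations {\bf 9}, 509 (2004).
\bibitem{cgs} E. Caliceti, S. Graffi, and J. Sj\"ostrand, J. Phys. A {\bf 38},
185 (2005); arXiv:math-ph/0407052.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1976), Chaps. IV and V.
\bibitem{keldysh} M. V. Keldysh, Russian Math. Surveys {\bf 26}(4), 15 (1971);
I. C. Gohberg and M. G. Krein, {\it Introduction to the Theory of Linear
Nonselfadjoint Operators} (AMS, Providence, 1969), Chap. V.
\bibitem{zwart} H. Zwart, J. Differential Equations {\bf 249}, 2397 (2010);
arXiv:0808.3447.
\end{thebibliography}
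\end{document}
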